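\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\epsilon}

\title{A Short Proof of the KPZ Limit of ASEP with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
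It was shown in \cite{Par19} that the height function of weakly asymmetric open ASEP, on the half-line or on a bounded interval, converges to the Hopf-Cole solution of the KPZ equation for all real values of the Neumann boundary parameters. We give a short and self-contained proof, which treats near-equilibrium and narrow-wedge initial data together. The hardest step of the existing proofs is to identify the quadratic variation of the limiting noise. We do this by applying It\^o's formula to the square of the G\"artner transform and summing by parts once. The few heat kernel bounds that are still needed follow from the one-dimensional Sobolev inequality and Duhamel's formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Bertini and Giacomin \cite{BG97} proved that the height function of the asymmetric simple exclusion process (ASEP) on $\mathbb Z$ converges, under weak asymmetry, to the Hopf-Cole solution of the KPZ equation
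$$\partial_TH=\tfrac12\partial_X^2H+\tfrac12(\partial_XH)^2+\xi,$$
where $\xi$ is space-time white noise. Corwin and Shen \cite{CS18} extended this to ASEP in contact with reservoirs, where the limit has Neumann boundary conditions with parameters $A,B\geq0$. Parekh \cite{Par19} removed the sign restriction and also treated narrow-wedge initial data. Both extensions are needed for the one-point formula for half-line KPZ in \cite{BBCW18}. The purpose of this paper is to give a much simpler proof of Parekh's theorems.

We begin with the statements. Let $I=[0,\infty)$ or $I=[0,1]$, and in the second case let $\e=1/N$. Particles occupy the sites $\{1,2,\dots\}$ or $\{1,\dots,N\}$ respectively, at most one per site. They jump to an empty right neighbor at rate $p$ and to an empty left neighbor at rate $q$. At site $1$ they enter at rate $\alpha$ and leave at rate $\gamma$. At site $N$ they enter at rate $\delta$ and leave at rate $\beta$. Given $A,B\in\R$, we set
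$$p=\tfrac12e^{\sqrt\e},\qquad q=\tfrac12e^{-\sqrt\e},\qquad \mu_A=1-A\e,\qquad\mu_B=1-B\e,$$
$$\alpha=\frac{p^{3/2}(p^{1/2}-\mu_Aq^{1/2})}{p-q},\qquad\gamma=\frac{q^{3/2}(q^{1/2}-\mu_Ap^{1/2})}{q-p},$$
and define $\beta,\delta$ in the same way as $\alpha,\gamma$ with $\mu_B$ in place of $\mu_A$. Let $h_t(0)$ be twice the net number of particles that have left through site $1$ by time $t$. Let $h_t(x)-h_t(x-1)$ be $+1$ if $x$ is occupied and $-1$ otherwise. Interpolating linearly in space, put
$$H^\e(T,X):=\e^{1/2}h_{\e^{-2}T}(\e^{-1}X)+\big(\tfrac12\e^{-1}+\tfrac1{24}\big)T .$$
The Hopf-Cole solution with parameters $A,B$ is $\log\cZ$, where $\cZ$ is the mild solution (Definition \ref{mild}) of the stochastic heat equation (SHE)
\begin{equation}\label{she}
\partial_T\cZ=\tfrac12\partial_X^2\cZ+\cZ\xi,\qquad\partial_X\cZ_T(0)=A\cZ_T(0),\qquad\partial_X\cZ_T(1)=-B\cZ_T(1).
\end{equation}
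On the half-line the last condition is absent. The space $C(I)$ carries the topology of locally uniform convergence.

\begin{thm}[Main Result; {\cite[Theorem 1.1]{Par19}}]\label{main}
Let $A,B\in\R$. Suppose that the initial data are near equilibrium (Assumption \ref{ne}) and that $H^\e(0,\cdot)$ converges in law in $C(I)$ to $H_0$. Then $H^\e$ converges in law in $D([0,\infty),C(I))$ to $\log\cZ$, where $\cZ$ solves \eqref{she} with $\cZ_0=e^{H_0}$.
\end{thm}

\begin{thm}[Narrow-Wedge Initial Data; {\cite[Theorem 1.2]{Par19}}]\label{wedge}
Let $A,B\in\R$ and start with no particles. Then $H^\e-\frac12\log\e$ converges in law in $D((0,\infty),C(I))$ to $\log\cZ$, where $\cZ$ solves \eqref{she} with $\cZ_0=\delta_0$.
\end{thm}

\begin{rk}
Numbers attached to \cite{Par19} refer to the 2017 arXiv version. In the introduction of that version the drift in $H^\e$ is printed with a minus sign. The plus sign is the one dictated by the transform that is defined and studied there (Definition 2.6 and Theorem 5.7). Our sign for $B$ is that of \cite{CS18} and of the beginning of \cite[Section 4]{Par19}.
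\end{rk}

Let us explain where the simplification comes from. As in \cite{BG97}, we use G\"artner's transform $Z\approx e^{H^\e}$ \cite{Gar88}, which solves a discrete equation $dZ=LZ\,dT+dM$ with $L$ a discrete Robin Laplacian. The bracket of $M(X)$ grows at a rate close to $2\e^{-1}Z^2$ when $X$ is a local extremum of the height, and at rate zero otherwise. The central difficulty is to show that this rate may be replaced by $\e^{-1}Z^2$.

In \cite{BG97,CS18,Par19} this is the ``key estimate''. It is proved by iterating an integral inequality for conditional expectations of products of gradients of $Z$. The iteration rests on a cancellation identity and a strict contraction bound for products of gradients of the heat kernel, and much of the work in \cite{CS18,Par19} goes into obtaining these for Robin kernels. Other methods are known. Dembo and Tsai \cite{DT16} use hydrodynamic replacement estimates, and Yang \cite{Yan20,Yan25} develops such estimates to treat more general open systems. Corwin, Ghosal, Shen and Tsai \cite[Appendix A]{CGST20} work on the whole line, using duality and contour integral bounds for two-particle transition probabilities. Gon\c calves, Perkowski and Simon \cite{GPS20} use energy solutions in a stationary case.

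We need none of these tools. By It\^o's formula,
$$d(Z^2)=2Z\,LZ\,dT+d[M]+d(\text{martingale}).$$
Multiply by $\e$ and sum against a test function. The left side becomes negligible, so $\e\,d[M]$ must balance the dissipation $\e|\nabla Z|^2dT$. But neighboring heights differ by exactly one, and hence
$$\e|\nabla Z|^2=(1+O(\sqrt\e))\,Z^2\qquad\text{in every configuration.}$$
This identifies the noise (Proposition \ref{key}). We never even compute the bracket of $M$.

We have not found this argument in the literature, though it has two close relatives. The cancellation identity in \cite[Lemma 3.10]{Par19} is obtained from the energy identity for the heat kernel, whereas we apply the energy identity to $Z$ itself. Also, our computation amounts to deleting the diagonal from the square of a linear functional of $Z$, and off-diagonal products $Z(X)Z(Y)$ are the duality functions of \cite{CGST20}.

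With the key estimate gone, only crude heat kernel bounds are required. They follow from the method of Nash \cite{Nas58,Dav89}, which does not see the signs of $A$ and $B$. Nash's method has been used for exclusion processes in \cite{Yan21}, and the Robin condition is viewed as a perturbation of the Neumann one in \cite{Par22}. The general plan of moment bounds followed by a martingale problem is that of \cite{BG97}. The narrow-wedge normalization comes from \cite{ACQ11}, and the proof of positivity follows \cite{Mue91,Shi94}. No result of \cite{CS18} or \cite{Par19} is used. We rely only on standard tools, such as the spectral theorem, the moment inequalities of Burkholder-Davis-Gundy and Kunita, Kolmogorov's criterion, and stochastic integration as in \cite{Wal86}.

\medskip\noindent\textbf{Outline:} Section 2 derives the discrete SHE, and Section 3 proves the heat kernel bounds. Section 4 constructs the continuum SHE and characterizes it by a martingale problem. Section 5 proves that $Z$ converges, for both kinds of initial data. Section 6 shows that the limit is positive and deduces Theorems \ref{main} and \ref{wedge}.

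\section{The Model and Its Scaling}

We work in macroscopic variables. Write $\kappa=\sqrt\e$ and $I_\e=I\cap\e\mathbb Z$. Let $\partial I$ be $\{0\}$ or $\{0,1\}$, and put $A_0=A$, $A_1=B$. For functions on $I_\e$ let
$$(f,g)=\e\sum_{X\in I_\e}f(X)g(X),\qquad\nabla f(X)=\frac{f(X+\e)-f(X)}\e,$$
with $\nabla f(1)=0$ if $I=[0,1]$. Spatial norms for this measure are written $|f|_r$, and $\|\cdot\|_n$ is the norm of $L^n(\mathbb P)$. We also write $e_a(X)=e^{aX}$. The discrete Robin Laplacian is
$$Lf(X)=\frac{f(X+\e)+f(X-\e)-2f(X)}{2\e^2},\qquad f(-\e):=\mu_Af(0),\quad f(1+\e):=\mu_Bf(1),$$
where the last convention applies only on $[0,1]$. Summation by parts gives
\begin{equation}\label{form}
-(f,Lg)=\cE(f,g):=\tfrac12(\nabla f,\nabla g)+\tfrac12\sum_{z\in\partial I}A_zf(z)g(z).
\end{equation}

Times lie in $[0,\tau]$ for an arbitrary fixed $\tau$, and $\e$ is small. A constant $C$ may depend on $A,B,\tau$, on the exponents, cutoffs and test functions in use, and on the constants in Assumption \ref{ne}. It does not depend on $\e$ unless it is written $C_\e$.

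\begin{defn}[G\"artner Transform]
Let $\nu=\cosh\kappa-1$. For $X\in I_\e$ set
$$Z_T(X)=Z^\e_T(X):=c_\e\exp\big(\kappa h_{\e^{-2}T}(\e^{-1}X)+\nu\e^{-2}T\big),$$
where $c_\e=1$ in the setting of Theorem \ref{main} and $c_\e=\e^{-1/2}$ in that of Theorem \ref{wedge}. We extend $Z_T$ to $I$ by linear interpolation.
\end{defn}

Since $\nu=\e/2+\e^2/24+O(\e^3)$, we have
\begin{equation}\label{HZ}
|\log Z_T(X)-\log c_\e-H^\e(T,X)|\leq C\kappa\qquad\text{on }[0,\tau]\times I.
\end{equation}

\begin{ass}[Near-Equilibrium Initial Data]\label{ne}
There is $a\geq0$ such that, for each $n\geq2$ and all $X,Y\in I_\e$,
$$\|Z_0(X)\|_n\leq Ce^{aX},\qquad\|Z_0(X)-Z_0(Y)\|_n\leq C|X-Y|^{1/4}e^{a(X+Y)}.$$
\end{ass}

This is implied by \cite[Assumption 5.2]{Par19}, which asks for every H\"older exponent below $1/2$. We call it case (NE). Case (NW) is the narrow wedge, for which $Z_0(X)=\kappa^{-1}e^{-X/\kappa}$ and we set $a=0$. In case (NW),
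\begin{equation}\label{nw}
|Z_0|_\infty=\kappa^{-1},\qquad|Z_0|_1\leq C,\qquad(Z_0,\varphi)\to\varphi(0)\ \text{ for bounded continuous }\varphi .
\end{equation}

Every move of the particle system changes exactly one height, by $\pm2$, and has microscopic rate at most $1$. We therefore construct the process from independent Poisson clocks of macroscopic rate $\e^{-2}$, one for each $X\in I_\e$, independent of the initial data. Each ring carries a uniform mark, which decides whether the height at $X$ moves. A ring multiplies $Z(X)$ by $e^{\pm2\kappa}$ or by $1$. In particular
\begin{equation}\label{apriori}
\big\|\sup_{T\leq\tau}Z_T(X)\big\|_n\leq C_\e\|Z_0(X)\|_n .
\end{equation}
For fixed $\e$, this bound justifies the infinite sums below and shows that our local martingales are martingales.

\begin{lem}[Discrete SHE; \cite{Gar88,CS18}]\label{gartner}
We have $dZ_T(X)=LZ_T(X)\,dT+dM_T(X)$, where the martingale $M(X)$ is the compensated sum of the jumps of $Z(X)$.
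\end{lem}

\begin{proof}
At an interior point $x$ let $s_\pm=h(x\pm1)-h(x)$. In microscopic time, $h(x)$ drops by $2$ at rate $p$ if $s_-=s_+=-1$, and rises by $2$ at rate $q$ if $s_-=s_+=1$. Since $q(e^{2\kappa}-1)=-p(e^{-2\kappa}-1)=\sinh\kappa$, the drift of $Z$ at $x$ is $Z$ times
$$\nu+\tfrac12(s_-+s_+)\sinh\kappa=\tfrac12\big(e^{\kappa s_-}+e^{\kappa s_+}-2\big).$$
This is the claim at $x$. For the left endpoint, note that $\alpha=p\rho$ and $\gamma=q(1-\rho)$, where $\rho$ solves $\rho e^{-\kappa}+(1-\rho)e^\kappa=\mu_A$. So the rates at $0$ are the interior rates averaged over a fictitious $s_-$, equal to $-1$ with weight $\rho$ and to $+1$ with weight $1-\rho$. Averaging the display replaces $e^{\kappa s_-}$ by $\mu_A$, as required. The right endpoint is symmetric.
\end{proof}

Let $P_T=e^{TL}$, with kernel defined by $P_Tf(X)=(P_T(X,\cdot),f)$. Then Lemma \ref{gartner} gives
\begin{equation}\label{duhZ}
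Z_T(X)=P_TZ_0(X)+D_T(X),\qquad D_T(X):=\int_0^T\big(P_{T-S}(X,\cdot),dM_S\big).
\end{equation}

\section{Heat Kernel Estimates}

In this section we also allow $\e=0$. In that case $I_0=I$ carries Lebesgue measure, $\nabla=\partial_X$, and $L$ is the self-adjoint operator of the form \eqref{form} on $H^1(I)$. Thus $L=\frac12\partial_X^2$ with the boundary conditions in \eqref{she}, and $P_T$ is the continuum Robin heat kernel.

Let $G_T$ be the kernel for $A=B=0$. It is the transition kernel of a reflected walk:
\begin{equation}\label{fold}
G_Tf(X)=\mathbf E\,f\big(\Pi(X+\omega_T)\big).
\end{equation}
Here $\omega$ is a simple random walk with steps $\pm\e$ and total jump rate $\e^{-2}$, or a Brownian motion if $\e=0$. The map $\Pi$ folds $\e\mathbb Z$ (or $\R$) onto $I_\e$ by reflections in $-\e/2$ and, on the bounded interval, in $1+\e/2$. It is $1$-Lipschitz and fixes $I_\e$. The walk has $\mathbf E\,\omega_T^2=T$ and $\mathbf E\,e^{c|\omega_T|}\leq C$ for each fixed $c$.

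For two space-time points we write $d=|X-X'|+|T-T'|^{1/2}$.

\begin{prop}\label{heat}
Uniformly over small $\e\geq0$, times $0<T\leq T'\leq\tau$ and points $X,X',Y\in I_\e$,
\begin{gather}
0\leq P_T(X,Y)=P_T(Y,X)\leq CT^{-1/2},\label{h1}\\
|P_T(X,Y)-P_{T'}(X',Y)|\leq Cd^{1/2}T^{-3/4},\label{h2}\\
P_T(X,Y)=G_T(X,Y)-\tfrac12\sum_{z\in\partial I}A_z\int_0^TP_{T-S}(X,z)G_S(z,Y)\,dS,\label{h3}\\
P_Te_a\leq Ce_a .\label{h4}
\end{gather}
The last bound holds for every $a\geq0$, and for every real $a$ when $\e=0$. In particular $P_T(X,Y)\leq C/\e$ when $\e>0$.
\end{prop}

\begin{proof}
Since $\cE(|f|,|f|)\leq\cE(f,f)$, the semigroup preserves positivity, by the Beurling-Deny criterion \cite[Section 1.3]{Dav89}. The Cauchy-Schwarz inequality gives the Sobolev inequalities
$$|f|_\infty^2\leq|f|_2^2+2|f|_2|\nabla f|_2,\qquad|f(X)-f(X')|\leq|X-X'|^{1/2}|\nabla f|_2 .$$
By the first one, there is $K=K(A,B)$ such that $\cA:=K-L$ satisfies $(f,\cA f)\geq\frac14(|f|_2^2+|\nabla f|_2^2)$. Hence
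\begin{equation}\label{sob}
|\nabla f|_2\leq2|\cA^{1/2}f|_2,\qquad|f|_\infty^2\leq C|f|_2\,|\cA^{1/2}f|_2 .
\end{equation}
By the spectral theorem, $\cA^se^{-T\cA}$ has norm at most $C_sT^{-s}$ on $L^2$. So \eqref{sob} shows that $e^{-T\cA}$ has norm at most $CT^{-1/4}$ from $L^2$ to $L^\infty$. By duality the same holds from $L^1$ to $L^2$. Thus if $|f|_1\leq1$, then $g_T=e^{-T\cA/2}e^{-T\cA/2}f$ satisfies $|\cA^sg_T|_2\leq C_sT^{-s-1/4}$. Using \eqref{sob} again,
$$|g_T|_\infty\leq CT^{-1/2},\qquad|\nabla g_T|_2\leq CT^{-3/4},\qquad|\partial_Tg_T|_\infty=|\cA g_T|_\infty\leq CT^{-3/2}.$$
As $P_T=e^{KT}e^{-T\cA}$, this proves \eqref{h1} and the spatial part of \eqref{h2}. It also bounds the time increment by $CT^{-1/2}\min\{1,(T'-T)/T\}\leq C(T'-T)^{1/4}T^{-3/4}$, which completes \eqref{h2}.

By \eqref{form}, the derivative of $S\mapsto(P_{T-S}(X,\cdot),G_S(\cdot,Y))$ is $\frac12\sum_zA_zP_{T-S}(X,z)G_S(z,Y)$. Integrating gives \eqref{h3}.

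Finally, $G_Te_a\leq Ce_a$ for all real $a$, by \eqref{fold}. Pairing \eqref{h3} with $e_a$ and using \eqref{h1} gives $P_Te_a\leq Ce_a+C$. This proves \eqref{h4} except when $a<0$ and $I=[0,\infty)$. In that case take $\e=0$ and exchange $X$ and $Y$ in \eqref{h3} to get
$$P_Te_a(X)\leq Ce^{aX}+C\int_0^TG_S(0,X)\,P_{T-S}1(0)\,dS\leq Ce^{aX},$$
because $G_S(0,\cdot)$ is twice a Gaussian density and $P_{T-S}1\leq C$.
\end{proof}

\section{The SHE with Robin Boundary Conditions}

Throughout this section $\e=0$. Let $\xi$ be a space-time white noise with respect to a filtration $(\mathcal F_T)$, and fix $b>0$. An \emph{admissible} initial condition $\cZ_0$ is either $\delta_0$ or an $\mathcal F_0$-measurable function with $\E(\cZ_0^2,e_{-b})<\infty$. For a predictable field $U$ set
$$\cK U_T(X)=\int_0^T\!\!\int_IP_{T-S}(X,Y)U_S(Y)\,\xi(dS\,dY),\qquad[U]_\lambda^2=\int_0^\tau e^{-\lambda T}\,\E(U_T^2,e_{-b})\,dT .$$

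\begin{defn}[Mild Solution]\label{mild}
A mild solution of \eqref{she} is a predictable field $\cZ$ with $[\cZ]_0<\infty$ for all $\tau$ and $\cZ_T=P_T\cZ_0+\cK\cZ_T$.
\end{defn}

\begin{prop}[Existence and Uniqueness]\label{exist}
For admissible $\cZ_0$ there is a unique mild solution, namely $\sum_{k\geq0}\cK^k(P_\cdot\cZ_0)$. Its law is determined by that of $\cZ_0$. For function-valued data it is linear in $\cZ_0$ and satisfies $[\cZ]_0^2\leq C\,\E(\cZ_0^2,e_{-b})$.
\end{prop}

\begin{proof}
The It\^o isometry, \eqref{h1} and \eqref{h4} give
$$\E\big((\cK U_T)^2,e_{-b}\big)\leq C\int_0^T(T-S)^{-1/2}\,\E(U_S^2,e_{-b})\,dS.$$
So $[\cK U]_\lambda^2\leq C\lambda^{-1/2}[U]^2_\lambda$, and $\cK$ is a contraction for large $\lambda$. The same kernel bounds give $|P_T(\cdot,0)|_2^2\leq CT^{-1/2}$ and $((P_Tf)^2,e_{-b})\leq C(f^2,e_{-b})$. The statement about laws holds because $\xi$ is independent of $\mathcal F_0$.
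\end{proof}

This series is the solution considered in \cite{CS18,Par19}. Let $\mathscr T$ be the set of compactly supported $\varphi\in C^2(I)$ that satisfy the boundary conditions in \eqref{she}. The next result is a standard argument (compare \cite{KS88,BG97}), which we include for completeness.

\begin{prop}[Martingale Problem]\label{mp}
Let $\cZ_0$ be admissible. Let $\cZ$ be adapted and continuous on $(0,\infty)\times I$, with $\E(\cZ_T^2,e_{-b})\leq CT^{-1/2}$ on bounded time intervals. Suppose that for every $\varphi\in\mathscr T$ both
$$\cM_T(\varphi):=(\cZ_T,\varphi)-(\cZ_0,\varphi)-\int_0^T(\cZ_S,L\varphi)\,dS\qquad\text{and}\qquad\cM_T(\varphi)^2-\int_0^T(\cZ_S^2,\varphi^2)\,dS$$
are martingales. Then, on an extension of the probability space, $\cZ$ is the mild solution of \eqref{she} for some white noise $\xi$.
\end{prop}

\begin{proof}
The martingale $\cM(\varphi)$ is continuous (at $T=0$, by Doob's inequality) and has bracket $\int(\cZ_S^2,\varphi^2)\,dS$. By polarization and density, $\cM$ extends to an orthogonal martingale measure with intensity $\cZ^2\,dS\,dY$. Take an independent white noise $\bar\xi$ and set
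$$\xi(dS\,dY)=1_{\{\cZ\neq0\}}\cZ^{-1}\cM(dS\,dY)+1_{\{\cZ=0\}}\bar\xi(dS\,dY).$$
By L\'evy's characterization $\xi$ is a white noise, and $\cM=\cZ\xi$. Therefore, for $\psi\in\mathscr T$ and $V\geq0$,
\begin{equation}\label{weak}
(\cZ_V,\psi)=(\cZ_0,\psi)+\int_0^V(\cZ_S,L\psi)\,dS+\int_0^V\!\!\int_I\psi\,\cZ\,d\xi .
\end{equation}
By a cutoff, \eqref{weak} extends to those $\psi\in C^2(I)$ which satisfy the boundary conditions and for which $\psi,\psi',\psi''$ decay faster than any exponential.

Fix $T$ and a smooth $\varphi$ with compact support in the interior of $I$. Let $\psi_V=P_{T-V}L\varphi$, so that $L\psi_V=P_{T-V}L^2\varphi$. By \eqref{h4}, $\psi_V$ and $\psi_V''$ have the required decay uniformly in $V$, and hence so does $\psi_V'$. Moreover
$$\int_S^T\psi_V\,dV=P_{T-S}\varphi-\varphi,\qquad\int_S^TL\psi_V\,dV=\psi_S-L\varphi.$$
Apply \eqref{weak} to $\psi_V$ at time $V$, integrate over $V\in[0,T]$, and add \eqref{weak} for $\varphi$ at time $T$. After an application of the stochastic Fubini theorem the drift terms cancel, leaving
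$$(\cZ_T,\varphi)=(\cZ_0,P_T\varphi)+\int_0^T\!\!\int_I(P_{T-S}\varphi)\,\cZ\,d\xi=(P_T\cZ_0+\cK\cZ_T,\varphi).$$
Since $\varphi$ is arbitrary, $\cZ$ is the mild solution.
\end{proof}

\section{Tightness and Identification of the Limit}

We return to $\e>0$. The goal of this section is the following theorem, which contains \cite[Theorems 5.7 and 6.8]{Par19}.

\begin{thm}[Convergence to the SHE]\label{conv}
In case (NE), suppose that $Z^\e_0$ converges in law in $C(I)$ to $\cZ_0$. In case (NW), let $\cZ_0=\delta_0$. Then $Z^\e$ converges in law to the mild solution of \eqref{she}, in $D([0,\infty),C(I))$ and in $D((0,\infty),C(I))$ respectively. The limit is continuous.
\end{thm}

\subsection{Moment Bounds and Tightness}

Fix $n\geq2$ and write $u_T(X)=\|Z_T(X)\|_n^2$. We use Kunita's inequality \cite[Theorem 4.4.23]{App09}. It says that if $\widetilde{\mathcal N}$ is a compensated Poisson measure with intensity $dS\,dm$ and $J$ is predictable, then
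$$\E\Big|\int J\,d\widetilde{\mathcal N}\Big|^n\leq C_n\,\E\Big(\int J^2\,dS\,dm\Big)^{n/2}+C_n\,\E\int|J|^n\,dS\,dm .$$

\begin{lem}\label{bdg}
If $F_S(Y)$ is deterministic and $|F|\leq C/\e$, then
$$\Big\|\int_0^\tau(F_S,dM_S)\Big\|_n^2\leq C\int_0^\tau|F_S|_\infty\,(|F_S|,u_S)\,dS+C\e\sup_{S\leq\tau}(|F_S|,u_S).$$
\end{lem}

\begin{proof}
The clock at $Y$ rings at rate $\e^{-2}$, and a ring at time $S$ changes the integral by at most $C\e^{3/2}|F_S(Y)|Z_{S-}(Y)$. Put
$$j=\e^{3/2}|F|\,u^{1/2},\qquad v=\e^{-2}\int_0^\tau\sum_Yj_S(Y)^2\,dS=\int_0^\tau(F_S^2,u_S)\,dS.$$
By Kunita's and Minkowski's inequalities, the $n$th moment of the integral is at most
$$Cv^{n/2}+Cv\sup j^{n-2}\leq C(v+\sup j^2)^{n/2}.$$
Finally, $j_S(Y)^2\leq C\e^2|F_S(Y)|u_S(Y)\leq C\e(|F_S|,u_S)$.
\end{proof}

To handle the two cases together, define
$$\theta(T)=1,\quad w_T=e_{2a}\quad\text{in case (NE)},\qquad\quad\theta(T)=(T+\e)^{-1/2},\quad w_T=P_TZ_0\quad\text{in case (NW)}.$$
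In case (NW), Proposition \ref{heat} and \eqref{nw} give $|w_T|_1\leq C$ and $w_T\leq C\min\{\kappa^{-1},T^{-1/2}\}\leq C\theta(T)$. So in both cases, for $S\leq T$,
\begin{equation}\label{env}
\|P_TZ_0(X)\|_n^2\leq C\theta(T)w_T(X),\qquad P_{T-S}w_S\leq Cw_T,\qquad\e\,\theta(S)\leq\kappa .
\end{equation}

\begin{prop}[Moment Bound]\label{mom}
We have $u_T\leq C\theta(T)w_T$. Consequently, with $b=2a+1$,
\begin{equation}\label{mom2}
u_T(X)\leq C\theta(T)^2e^{2aX},\qquad(u_T,e_{-b})\leq C\theta(T).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{bdg} to \eqref{duhZ}. Using \eqref{h1} and \eqref{env},
$$u_T\leq C\theta(T)w_T+C\int_0^T(T-S)^{-1/2}P_{T-S}u_S\,dS+C\e\sup_{S\leq T}P_{T-S}u_S .$$
For $\lambda\geq1$, let $\Phi$ be the least number such that $u_T\leq\Phi e^{\lambda T}\theta(T)w_T$ for all $T\leq\tau$. It is finite by \eqref{apriori}. (In case (NW) we also use $w_T\geq e^{-2T/\e^2}Z_0$, which holds because the matrix $L+2\e^{-2}$ has nonnegative entries.) By \eqref{env} we have $P_{T-S}u_S\leq C\Phi e^{\lambda S}\theta(S)w_T$. Splitting at $S=T/2$ and using $\int_0^T\theta\leq2T\theta(T)$, we find
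$$\int_0^T(T-S)^{-1/2}e^{-\lambda(T-S)}\theta(S)\,dS\leq C\big(\lambda^{-1/2}+T^{1/2}e^{-\lambda T/2}\big)\theta(T)\leq C\lambda^{-1/2}\theta(T).$$
Since $\theta$ is bounded below on $[0,\tau]$, it follows that $\Phi\leq C+C(\lambda^{-1/2}+\kappa)\Phi$, with $C$ independent of $\lambda$. Taking $\lambda$ large and $\e$ small gives $\Phi\leq C$.
\end{proof}

\begin{prop}[Increments]\label{inc}
Fix $R>0$. Let $T_0=0$ in case (NE), and fix any $T_0>0$ in case (NW). For $T_0\leq T\leq T'\leq\tau$ and $X,X'\in I_\e\cap[0,R]$,
$$\|Z_T(X)-Z_{T'}(X')\|_n\leq C(d+\e)^{1/4}.$$
\end{prop}

\begin{proof}
Let $F_S=1_{\{S<T\}}P_{T-S}(X,\cdot)-1_{\{S<T'\}}P_{T'-S}(X',\cdot)$. By \eqref{h1} and \eqref{h2},
\begin{equation}\label{F}
\int_0^\tau|F_S|_\infty\theta(S)\,dS\leq Cd^{1/2}\int_0^T(T-S)^{-3/4}\theta(S)\,dS+C\int_T^{T'}(T'-S)^{-1/2}\theta(S)\,dS\leq Cd^{1/2}.
\end{equation}
Proposition \ref{mom} and \eqref{env} give $(|F_S|,u_S)\leq C\theta(S)\big(w_T(X)+w_{T'}(X')\big)\leq C\theta(S)$. So Lemma \ref{bdg} yields
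\begin{equation}\label{Dinc}
\|D_T(X)-D_{T'}(X')\|_n^2\leq C(d^{1/2}+\e^{1/2}).
\end{equation}

It remains to treat $P_TZ_0(X)$. In case (NW) its increment is at most $Cd^{1/2}$, by \eqref{h2} and $|Z_0|_1\leq C$. In case (NE) we use \eqref{h3}. Since $\|G_SZ_0(z)\|_n\leq C$ for $z\in\partial I$, the boundary terms contribute at most $C\int|F_S|_\infty dS\leq Cd^{1/2}$. For the remaining term, \eqref{fold}, Assumption \ref{ne} and H\"older's inequality give
$$\|G_TZ_0(X)-G_{T'}Z_0(X')\|_n\leq C\,\mathbf E\Big[\big(|X-X'|+|\omega_T-\omega_{T'}|\big)^{1/4}e^{a|\omega_T|+a|\omega_{T'}|}\Big]\leq Cd^{1/4}.\qedhere$$
\end{proof}

\begin{cor}[Tightness]\label{tight}
The laws of $Z^\e$ are tight as $\e\to0$ in the spaces named in Theorem \ref{conv}, and every limit point is continuous.
\end{cor}

\begin{proof}
Let $\widetilde Z$ be the bilinear interpolation of the values of $Z$ on the grid $\e^2\mathbb Z_{\geq0}\times I_\e$. Distinct grid points have $d\geq\e$. So on each rectangle $[T_0,\tau]\times(I\cap[0,R])$, the increments of $\widetilde Z$ are at most $Cd^{1/4}$ in $L^n$, for every $n$. By \eqref{mom2} and Kolmogorov's criterion, $\widetilde Z$ is tight in the uniform topology on the rectangle.

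The rectangle meets $O(\e^{-3})$ grid cells, and each clock rings a Poisson$(1)$ number of times in a time step $\e^2$. With probability tending to one, all the relevant counts are below $\e^{-1/4}$. On that event $\log Z$ oscillates by at most $C\e^{1/4}$ on each cell. Hence $Z/\widetilde Z\to1$ uniformly on the rectangle, in probability.
\end{proof}

\subsection{The Quadratic Variation}

For $\varphi\in\mathscr T$, Lemma \ref{gartner} and the symmetry of $L$ show that
\begin{equation}\label{Mphi}
M_T(\varphi):=(M_T,\varphi)=(Z_T,\varphi)-(Z_0,\varphi)-\int_0^T(Z_S,L\varphi)\,dS
\end{equation}
is a martingale. The next proposition takes the place of the key estimate.

\begin{prop}[Identification of the Noise]\label{key}
For $\varphi\in\mathscr T$ there is a process $\mathcal R$ with $\sup_{T\leq\tau}\E|\mathcal R_T|\leq C\sqrt\e$ such that
$$M_T(\varphi)^2-\int_0^T(Z_S^2,\varphi^2)\,dS-\mathcal R_T$$
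is a martingale.
\end{prop}

\begin{proof}
Let $[M(X)]_T$ be the sum of the squared jumps of $Z(X)$ up to time $T$. Different sites never jump together. So by It\^o's formula, the processes
$$M_T(\varphi)^2-\e^2\sum_X\varphi(X)^2[M(X)]_T\qquad\text{and}\qquad Z_T(X)^2-Z_0(X)^2-2\int_0^TZ_S(X)\,LZ_S(X)\,dS-[M(X)]_T$$
are martingales. Multiply the second by $\e^2\varphi(X)^2$, sum over $X$, and subtract from the first. The brackets cancel. By \eqref{form}, we are left with the martingale
\begin{equation}\label{cancel}
M_T(\varphi)^2-\e\,(Z_T^2-Z_0^2,\varphi^2)-\int_0^T2\e\,\cE(\varphi^2Z_S,Z_S)\,dS .
\end{equation}
The discrete product rule gives
$$2\e\,\cE(\varphi^2Z,Z)=\e\big((\nabla Z)^2,\varphi^2\big)+\e\big(Z(\cdot+\e)\nabla Z,\nabla(\varphi^2)\big)+\e\sum_{z\in\partial I}A_z\varphi(z)^2Z(z)^2 .$$
Now $Z(X+\e)=e^{\pm\kappa}Z(X)$ for neighboring points of $I_\e$. Therefore
$$\e(\nabla Z)^2=(1+O(\kappa))Z^2,\qquad\e\,Z(\cdot+\e)|\nabla Z|\leq C\kappa Z^2,$$
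except that $\nabla Z(1)=0$ on the bounded interval. Since $\varphi^2$ is Lipschitz with compact support, we obtain the deterministic bound
$$\big|2\e\,\cE(\varphi^2Z_S,Z_S)-(Z_S^2,\varphi^2)\big|\leq C\kappa\,(Z_S^2,e_{-b})+C\e\sum_{z\in\partial I}Z_S(z)^2 .$$
By \eqref{mom2} and \eqref{env}, the right side has expectation at most $C\kappa\theta(S)+C\e\theta(S)^2\leq C\kappa\theta(S)$, and $\int_0^\tau\theta\leq C$. In the same way, $\e\,\E(Z_T^2+Z_0^2,\varphi^2)\leq C\e\theta(0)\leq C\kappa$. Inserting these bounds into \eqref{cancel} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
By Corollary \ref{tight} we may pass to a subsequence along which $Z^\e$ converges in law to a continuous $\cZ$. In case (NE), $\cZ_0$ has the prescribed law. By \eqref{mom2} and Fatou's lemma, $\cZ_0$ is admissible and $\E(\cZ_T^2,e_{-b})\leq CT^{-1/2}$.

Fix $\varphi\in\mathscr T$. By Taylor's formula, $L\varphi\to\frac12\varphi''$ uniformly over $I_\e\setminus\partial I$. On $\partial I$ it stays bounded, because $\varphi$ satisfies the boundary conditions. Now apply \eqref{mom2} with $n=4$. It shows that $M_T(\varphi)$ is bounded in $L^4$ and that $\int_0^T(Z_S^2,\varphi^2)\,dS$ is bounded in $L^2$. It also shows that the contribution of $S\in[0,\sigma]$ to the latter integral, and to the integral in \eqref{Mphi}, is $O(\sigma^{1/2})$ in $L^1$, uniformly in $\e$. Using \eqref{nw} for the initial term in case (NW), we conclude that for any finite set of times,
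$$\Big(M_T(\varphi),\int_0^T(Z_S^2,\varphi^2)\,dS\Big)\ \longrightarrow\ \Big(\cM_T(\varphi),\int_0^T(\cZ_S^2,\varphi^2)\,dS\Big)$$
in law, jointly with $Z^\e\to\cZ$.

Multiply an increment over $[S,T]$ of the martingale \eqref{Mphi}, or of the one in Proposition \ref{key}, by a bounded continuous function of finitely many values of $Z$ at times up to $S$. (In case (NW) these times are taken positive.) The expectation is zero. It remains zero in the limit, by uniform integrability and because $\E|\mathcal R|\to0$. Thus $\cZ$ satisfies the hypotheses of Proposition \ref{mp} in its own filtration, and so it is the mild solution. By Proposition \ref{exist}, its law does not depend on the subsequence.
\end{proof}

\section{Positivity and Convergence of the Height Functions}

To take logarithms we must know that the limit has no zeros. In this section $P_T$ and $G_T$ are the continuum kernels.

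\begin{lem}[Comparison]\label{comp}
If $\cZ_0$ is an admissible nonnegative function, then the mild solution is nonnegative almost everywhere.
\end{lem}

\begin{proof}
First let $\cZ_0=e^g$, where $g$ is deterministic, bounded and Lipschitz, with $g(0)=0$. Choose each step of $h_0$ in the direction of the next value of $\kappa^{-1}g(\e x)$. By induction, $|\kappa h_0(x)-g(\e x)|\leq\kappa$ for small $\e$. So Assumption \ref{ne} holds and $Z_0^\e\to e^g$, and the solution is nonnegative by Theorem \ref{conv}. Finite sums $\sum_ic_i1_{E_i}e^{g_i}$, with $c_i\geq0$ and $E_i\in\mathcal F_0$, are dense among the nonnegative admissible functions. The general case therefore follows from Proposition \ref{exist}.
\end{proof}

\begin{prop}[Strict Positivity]\label{pos}
Let $\cZ$ be the limit in Theorem \ref{conv}, and in case (NE) suppose that $\cZ_0>0$. Then almost surely $\cZ_T(X)>0$ for all $T>0$ and $X\in I$.
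\end{prop}

\begin{proof}
We follow the iteration of \cite{Mue91,Shi94}. Note that $\cZ\geq0$. Fix $R>0$ and write $I^R=I\cap[0,R]$.

\emph{One step.} Let $J\subset I^R$ be a closed interval of length at least $\sqrt\sigma$, where $\sigma$ is small. Let $J^+$ be the set of points of $I^R$ within distance $\sqrt\sigma$ of $J$, and let $U$ be the mild solution started from $1_J$. We claim that there is an absolute constant $c_*>0$ such that, uniformly in $J$,
\begin{equation}\label{step}
\mathbb P\big(U\geq c_*\text{ on }[\sigma,2\sigma]\times J^+\big)\geq1-C\sigma^{10}.
\end{equation}
By \eqref{fold}, $G_S(X,Y)$ is at least the Gaussian kernel. So $G_S1_J\geq3c_*$ on $J^+$ for $S\in[\sigma,2\sigma]$, with an absolute $c_*>0$. By \eqref{h1} and \eqref{h3}, $|P_S1_J-G_S1_J|\leq C\sqrt S$. Hence $P_S1_J\geq2c_*$ there when $\sigma$ is small.

It remains to bound $D_S=U_S-P_S1_J$. Lemma \ref{bdg} holds for $\e=0$, with $dM=U\,d\xi$ and without its last term, by the Burkholder-Davis-Gundy inequality. The proof of Proposition \ref{mom}, applied to the Picard iterates with $\theta=w=1$, gives $\|U_S(X)\|_n\leq C$. So \eqref{Dinc} holds with $\e=0$. Take $n=100$ and note that $\frac18-\frac2n>\frac1{10}$. By Kolmogorov's criterion, the H\"older seminorm of order $1/10$ of $D$ on $[0,1]\times I^R$ is bounded in $L^n$. Since $D_0=0$, the supremum of $|D|$ over $[0,2\sigma]\times I^R$ has $L^n$ norm at most $C\sigma^{1/10}$. Markov's inequality now gives \eqref{step}.

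\emph{Iteration.} Fix $c>0$, a nondegenerate closed interval $J_0\subset I^R$, and a time $s\geq0$, with $s>0$ in case (NW). Let $J_{k+1}=J_k^+$, and let $U^k$ be the solution started from $1_{J_k}$ and driven by the noise after time $s+k\sigma$. The process $\cZ_{s+k\sigma+\cdot}$ solves \eqref{she} with the same noise. Apply Lemma \ref{comp} to the initial condition $1_E(\cZ_{s+k\sigma}-cc_*^k1_{J_k})$, where $E=\{\cZ_{s+k\sigma}\geq cc_*^k1_{J_k}\}$. By continuity, almost surely on $E$,
$$\cZ_{s+k\sigma+S}\geq cc_*^kU^k_S\qquad\text{for all }S>0.$$
Outside an event of probability at most $C\sigma^9$, the event in \eqref{step} occurs for $U^k$ for every $k\leq\tau/\sigma$. If in addition $\cZ_s\geq c1_{J_0}$, then by induction $\cZ\geq cc_*^{k+1}$ on $[s+(k+1)\sigma,s+(k+2)\sigma]\times J_{k+1}$ for all these $k$. Now $J_k=I^R$ as soon as $k\geq R/\sqrt\sigma$. So $\cZ>0$ on $[s+R\sqrt\sigma+2\sigma,\,s+\tau]\times I^R$. Let $\sigma\to0$, and then let $c,J_0,R,\tau$ range over countable sets. We find that
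$$\cZ>0\text{ on }(s,\infty)\times I,\quad\text{almost surely on the event }\{\cZ_s\not\equiv0\}.$$

In case (NE), take $s=0$. In case (NW), choose $\varphi\in\mathscr T$ with $\varphi(0)=1$. By \eqref{weak}, $(\cZ_s,\varphi)\to1$ in probability as $s\to0$. Hence $\mathbb P(\cZ_s\not\equiv0)\to1$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{wedge}]
In the setting of Theorem \ref{main}, \eqref{HZ} shows that $Z_0^\e$ converges in law to $e^{H_0}$. So in both settings Theorem \ref{conv} gives $Z^\e\to\cZ$ in law. The limit is continuous and, by Proposition \ref{pos}, strictly positive on the relevant space-time domain. Skorokhod convergence to a continuous limit is locally uniform, so the continuous mapping theorem gives $\log Z^\e\to\log\cZ$ in law. By \eqref{HZ}, $H^\e+\log c_\e$ has the same limit.
\end{proof}

\end{document}
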